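\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Constant terms and cohomological invariants\\ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\Hyp{\mathbf{H}}
\def\PP{\mathcal{P}}
\newcommand{\pf}[1]{\langle\langle #1]]}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\clif}{clif}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

A cohomological invariant of a group scheme assigns a cohomology class
to each torsor over a field, compatibly with field extensions.
When the coefficients have order prime to the characteristic, Serre
classified the invariants of many groups by studying the residues
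of their values on a generic torsor \cite{GMS}. With mod $p$
coefficients in characteristic $p$, that method runs into wild
ramification.

Totaro overcame this difficulty in \cite{Totaro}. Over any field
of characteristic $p$, he found all mod $p$ invariants
of $(\Z/p)^r\times(\mu_p)^s$ and of the symmetric groups. From the first
calculation he deduced the invariants of the orthogonal and special
orthogonal groups in characteristic 2, and the operations on mod $p$
\'etale motivic cohomology of fields.

This paper proves those results, in the same generality, without any
ramification theory. They appear below as Theorem \ref{abelian},
Corollary \ref{symmetric}, and Theorems \ref{operations},
\ref{orthogonal} and \ref{special}. The only input about cohomology
is its standard description by differential forms.
The argument for $\Z/p$ applies to every finite group, and shows that all
mod $p$ invariants of a finite group come from its abelianization
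(Theorem \ref{finite}). Totaro proved this over perfect fields and
for symmetric groups, and suggested that it might hold in general
\cite[section 6]{Totaro}. We have not seen the general case
in the literature.

The proofs in \cite{Totaro} use the Blinstein--Merkurjev
description of invariants as balanced unramified classes \cite{BM},
together with three theorems of Izhboldin. These give the graded pieces
of the wild ramification filtration (which Totaro extends
to incomplete fields), the cohomology of a rational function field,
and the kernel of restriction to a cyclic extension of degree $p$
\cite{Izhrat, Izhtors}. The case of $SO(4)$ also uses Revoy's chain
lemma. None of these results is needed here. Later work has carried
the ramification theory further. Di Lorenzo and Pirisi use it
for mod $p^r$ invariants of stacks, including classifying stacks of
cyclic groups \cite{DP}; see also \cite{LM, ORZ}.

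Our method is to take the constant term of a differential form
over $F(t)$. This gives a retraction from the cohomology of $F(t)$
to that of $F$, defined on all classes, however ramified.
To evaluate an invariant on a torsor over $F$, we pass to an extension
where the torsor becomes a pullback of the generic one, and then retract.
For $\mu_p$, this amounts to the substitution $t\mapsto bt^p$. For a finite
group, we make the retraction equivariant by averaging over the cosets
of a Sylow subgroup, and apply it to a cocycle.

Several of the ingredients are old. Comparing two pullbacks of a torsor
is the idea behind balanced classes \cite{BM}, and Totaro uses
the equality of the $\mu_p$-torsors $b$ and $bt^p$ to bound ramification.
On logarithmic forms the constant term is Milnor's specialization
map \cite{Milnor}, and its companion $\partial$ below is the formal
residue of a differential form (compare \cite{Katogen}).
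Triangular coordinates for a $p$-group are familiar from
the work of Kuniyoshi and Gasch\"utz on Noether's problem \cite{Gaschutz}.
In sections \ref{opsect}--\ref{sosect} we follow Totaro, and through him
Serre and Vial, in restricting to products of $\Z/p$ and $\mu_p$;
the computations are shortened by Corollary \ref{additive}
and Lemma \ref{four}. We do not revisit the other results
of \cite{Totaro}, such as the ramification theorem itself
or the degree 1 invariants of arbitrary group schemes.

\tableofcontents

\section{Background on Kato's groups}
\label{background}

All fields have characteristic $p>0$. For a field $F$, let $\Omega^n_F$
be the space of absolute differential $n$-forms (zero if $n<0$).
It is spanned over $F$ by the {\it symbols}
$$\{b_1,\ldots,b_n\}=\frac{db_1}{b_1}\wedge\cdots\wedge\frac{db_n}{b_n},
\qquad b_j\in F^*,$$
which are closed forms. There is an additive map
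$\PP\colon\Omega^n_F\to\Omega^n_F/d\Omega^{n-1}_F$ such that
$\PP(a\alpha)=(a^p-a)\alpha$ for $a\in F$ and $\alpha$ a symbol.
The groups $H^{i,n}(F)=H^i_{\text{et}}(F,\Z/p(n))$ vanish unless
$i$ is $n$ or $n+1$, and
$$H^{n,n}(F)=\ker\PP,\qquad H^{n+1,n}(F)=\operatorname{coker}\PP.$$
These formulas may be taken as definitions. The kernel of $\PP$
is the additive subgroup generated by symbols
\cite{Kato}, \cite[Theorem 2.1]{BK}.

Any homomorphism of fields acts on these groups by pullback of forms.
The wedge product lets us multiply a class of either type by an element
of $H^{m,m}(F)$. We write $[a]$ for the class of $a\in F$ in
$H^{1,0}(F)=H^1(F,\Z/p)$, and we identify $H^{1,1}(F)$ with
$F^*/(F^*)^p=H^1(F,\mu_p)$.

Over a separable closure $F_s$ the map $\PP$ is surjective, and its source
and target have no higher Galois cohomology, by the additive form
of Hilbert's Theorem 90. This gives the usual identification of
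$H^{n,n}(F)$ and $H^{n+1,n}(F)$ with $H^0$ and $H^1$ of the Galois
module $H^{n,n}(F_s)$. For a finite Galois extension $E/F$
with group $\Gamma$, inflation and restriction therefore give
\begin{equation}
\label{descent}
\begin{aligned}
H^{n,n}(F)&=H^{n,n}(E)^{\Gamma},\\
\ker\big(H^{n+1,n}(F)\to H^{n+1,n}(E)\big)&=H^1(\Gamma,H^{n,n}(E)).
\end{aligned}
\end{equation}
Explicitly, a form over $F$ which equals $\PP(\eta)$ over $E$ corresponds
to the cocycle $\sigma\mapsto\sigma\eta-\eta$. In particular,
these identifications are natural in the extension $E/F$.
If $\chi\colon\Gamma\to\Z/p$ is a character with class
$[a]\in H^{1,0}(F)$ and $e\in H^{n,n}(F)$, then $[a]e$ corresponds
to the cocycle $\sigma\mapsto\chi(\sigma)e$. (Take $\eta=\theta e$, where
$\theta^p-\theta=a$.)

Fix a base field $k$, and let $T$ be a functor from fields over $k$
to sets. An {\it invariant }of $T$ in $H^{i,n}$ is a natural
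transformation $T\to H^{i,n}$. For an affine group scheme $G$ over $k$,
we write $\Inv^{i,n}_k(G)$ for the group of invariants of the functor
$H^1(-,G)$ of fppf torsors. Subtracting a constant in $H^{i,n}(k)$
makes such an invariant {\it normalized}, that is, zero on the trivial
torsor.

The following observation is \cite[Theorem 3.1]{Totaro}.

\begin{lemma}
\label{smooth}
If $G$ is smooth, its invariants in $H^{n,n}$ are constant.
\end{lemma}

\begin{proof}
Each torsor over $F$ splits over a finite Galois extension $E$,
and $H^{n,n}(F)$ injects into $H^{n,n}(E)$ by \eqref{descent}.
\end{proof}

\section{Constant terms}

Here we construct the retraction used throughout the paper.
Expand a rational function $f\in F(t)$ at infinity,
as $f=\sum_j f_jt^j\in F((1/t))$. If $f\neq 0$, let $\ell(f)$
be its leading coefficient, the nonzero $f_j$ with $j$ largest.
Because
$$\Omega^n_{F(t)}=\big(F(t)\otimes_F\Omega^n_F\big)\oplus
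\big(F(t)\otimes_F\Omega^{n-1}_F\big)\wedge\frac{dt}{t},$$
we can define additive maps $\rho\colon\Omega^n_{F(t)}\to\Omega^n_F$
and $\partial\colon\Omega^n_{F(t)}\to\Omega^{n-1}_F$ by
$$\rho(\omega)=f_0\alpha,\qquad \partial(\omega)=g_0\beta
\qquad\text{for }\ \omega=f\alpha+g\beta\wedge\frac{dt}{t}.$$
Here $f,g\in F(t)$, and $\alpha$ and $\beta$ are forms over $F$.

\begin{lemma}
\label{constant}
For $i=n$ or $n+1$, these maps induce homomorphisms
$$\rho\colon H^{i,n}(F(t))\to H^{i,n}(F),\qquad
\partial\colon H^{i,n}(F(t))\to H^{i-1,n-1}(F),$$
natural in $F$. For classes $c$ and $e$ over $F$, we have
$\rho(c+e\{t\})=c$ and $\partial(c+e\{t\})=e$. On symbols,
$$\rho\{h_1,\ldots,h_n\}=\{\ell(h_1),\ldots,\ell(h_n)\}.$$
\end{lemma}

\begin{proof}
For $f\in F(t)$, the expansion of $df$ is
\begin{equation}
\label{df}
df=\sum_j t^j\Big(df_j+jf_j\frac{dt}{t}\Big),
\end{equation}
since both sides are derivations of $F(t)$ and they agree on $F[t]$.
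The term with $j=0$ is $df_0$. Also, $(f^p)_0=(f_0)^p$.
Now $\Omega^n_{F(t)}$ is additively generated by the forms $\omega$ above
with $\alpha$ and $\beta$ symbols, and for these
$$d\omega=df\wedge\alpha+dg\wedge\beta\wedge\frac{dt}{t},\qquad
\PP(\omega)=(f^p-f)\alpha+(g^p-g)\beta\wedge\frac{dt}{t}.$$
So $\rho$ and $\partial$ commute with $d$ and with $\PP$, and hence they act
on the kernel and cokernel of $\PP$. Naturality and the values on
$c+e\{t\}$ are clear from the definition.

Finally, if $h$ has leading term $\ell(h)t^j$, then \eqref{df} shows that
$dh/h$ is $d\ell(h)/\ell(h)+j\,dt/t$ plus terms with negative powers
of $t$. Multiplying these expansions gives the formula on symbols.
\end{proof}

\section{Invariants of $\mu_p$}

One substitution now determines the invariants of $\mu_p$. We allow
an extra variable, so that the result can be iterated. This recovers
\cite[Propositions 4.2, 4.3 and 7.1]{Totaro}; the invariants
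of $(\mu_p)^s$ in $H^{n,n}$ were first found by Vial \cite{Vial}.

\begin{proposition}
\label{mup}
Let $T$ be a functor from fields over $k$ to sets, and let $i=n$ or $n+1$.
Every invariant $u$ of $T\times H^1(-,\mu_p)$ in $H^{i,n}$ can be written
uniquely as
$$u(\xi,\{b\})=v(\xi)+w(\xi)\{b\},$$
where $v$ and $w$ are invariants of $T$ in $H^{i,n}$ and $H^{i-1,n-1}$.
\end{proposition}

\begin{proof}
For $\xi\in T(F)$, put $x=u(\xi_{F(t)},\{t\})$, and define
$v(\xi)=\rho(x)$ and $w(\xi)=\partial(x)$. By Lemma \ref{constant},
these are invariants of $T$, and they are the only possible choices.

Given $b\in F^*$, let $\varphi\colon F(t)\to F(t)$ be the $F$-embedding
with $\varphi(t)=bt^p$. It preserves the constant term of every rational
function, and it sends $dt/t$ to $db/b$. Therefore
$$\rho(\varphi x)=\rho(x)+\partial(x)\{b\}.$$
On the other hand, $\{bt^p\}=\{b\}$, and so the naturality of $u$ gives
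$\varphi x=u(\xi,\{b\})_{F(t)}$. Thus the left side
is $u(\xi,\{b\})$.
\end{proof}

\section{Finite groups}

This section treats all finite groups at once. The calculations
for the symmetric groups and for $(\Z/p)^r\times(\mu_p)^s$ follow
immediately.

Let $G$ be a finite group. For a field $L$, write $L(G)$ for the rational
function field over $L$ in variables indexed by $G$. The group $G$
acts on it by permuting the variables according to the regular
representation.

\begin{lemma}
\label{average}
There are homomorphisms $R_L\colon H^{n,n}(L(G))\to H^{n,n}(L)$,
natural in the field $L$, which are the identity on $H^{n,n}(L)$
and satisfy $R_L\circ g=R_L$ for all $g\in G$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$. As for any representation
of a $p$-group over $\F_p$, the $\F_p$-span of the variables has a basis
$x_1,\ldots,x_N$ such that $gx_j-x_j$ lies in the span of
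$x_1,\ldots,x_{j-1}$ for all $g\in P$. Fix such a basis, independently
of $L$.

Apply $\rho$ to the variables $x_N,\ldots,x_1$ in turn. This gives a natural
retraction $r\colon H^{n,n}(L(G))\to H^{n,n}(L)$. The source is generated
by symbols with polynomial entries. By Lemma \ref{constant}, $r$ replaces
each entry by its leading coefficient for the lexicographic order with
$x_N>\cdots>x_1$. An element $g\in P$ sends each monomial to itself
plus smaller monomials, and so $r\circ g=r$. Since $[G:P]$ is prime to $p$,
we can take
$$R_L=\frac{1}{[G:P]}\sum_{Pg\in P\backslash G}r\circ g.$$
\end{proof}

For a character $\chi\colon G\to\Z/p$ and a $G$-torsor $\xi$ over $F$,
let $\chi(\xi)\in H^{1,0}(F)$ be the class of the induced $\Z/p$-torsor.

\begin{theorem}
\label{finite}
For any finite group $G$ and any field $k$ of characteristic $p$,
$$\Inv^{n+1,n}_k(G)\cong H^{n+1,n}(k)\oplus\Hom(G,H^{n,n}(k)).$$
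Explicitly, let $\chi_1,\ldots,\chi_r$ be a basis of $\Hom(G,\Z/p)$.
Then each invariant is
$$u(\xi)=c+\sum_{j=1}^r\chi_j(\xi)e_j$$
for unique $c\in H^{n+1,n}(k)$ and $e_j\in H^{n,n}(k)$.
\end{theorem}

\begin{proof}
We may assume that $u$ is normalized. Let $\xi_0$ be the $G$-torsor
given by the Galois extension $k(G)/k(G)^G$. The class $u(\xi_0)$
vanishes over $k(G)$, so by \eqref{descent} it is represented by a cocycle
$z\colon G\to H^{n,n}(k(G))$. Then $\chi=R_k\circ z$ is a cocycle
with values in the trivial module $H^{n,n}(k)$, that is, a homomorphism.
Write $\chi=\sum_j\chi_je_j$ with $e_j\in H^{n,n}(k)$.

Any $G$-torsor $\xi$ over a field $F/k$ is induced from a Galois field
extension $E/F$ whose group is a subgroup $\Gamma\subset G$. Again
$u(\xi)$ lies in $H^1(\Gamma,H^{n,n}(E))$. Let $\Gamma$ act on $E(G)$
through both the coefficients and the variables, and put $F'=E(G)^\Gamma$.
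The inclusions
$$E\subset E(G)\supset k(G)$$
are $\Gamma$-equivariant. Hence $\xi$ and $\xi_0$ both pull back over $F'$
to the $G$-torsor induced from $E(G)/F'$. It follows that
$u(\xi)$ and $z|_\Gamma$ have the same image in
$$H^1(\Gamma,H^{n,n}(E(G)))\subset H^{n+1,n}(F').$$

Now apply $R_E$. This map is $\Gamma$-equivariant, since it is natural
in $E$ and unchanged by the action on the variables. It is the identity
on $H^{n,n}(E)$ and is compatible with $R_k$. We conclude that $u(\xi)$ is
the class of $\chi|_\Gamma$ in $H^1(\Gamma,H^{n,n}(E))$. By section
\ref{background}, that class is $\sum_j\chi_j(\xi)e_j$.

For uniqueness, suppose that $\sum_j\chi_j(\xi_0)e_j=0$. Then
$\sum_j\chi_je_j$ is a coboundary in $H^{n,n}(k(G))$. Applying $R_k$,
which kills coboundaries, shows that all $e_j$ are zero.
\end{proof}

\begin{corollary}
\label{symmetric}
{\rm (Totaro \cite[Theorems 6.1 and 6.2]{Totaro})}
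The invariants of the symmetric group $S_N$ in $H^{n,n}$ are constant.
So are its invariants in $H^{n+1,n}$ when $p$ is odd. When $p=2$
and $N\geq 2$, each invariant in $H^{n+1,n}$ is $c+\disc(\xi)e$
for unique $c\in H^{n+1,n}(k)$ and $e\in H^{n,n}(k)$, where $\disc$
is the invariant given by the sign character.
\end{corollary}

\begin{proof}
Apply Lemma \ref{smooth} and Theorem \ref{finite}. For $N\geq 2$,
the abelianization of $S_N$ is $\Z/2$.
\end{proof}

A torsor for $(\Z/p)^r\times(\mu_p)^s$ over $F$ is given by classes
$[a_1],\ldots,[a_r]$ and $\{b_1\},\ldots,\{b_s\}$. We write $u(a,b)$
for the value of an invariant on it. For $I\subset\{1,\ldots,s\}$,
let $\{b_I\}$ be the product of the $\{b_i\}$ with $i\in I$,
in increasing order.

\begin{theorem}
\label{abelian}
{\rm (Totaro \cite[Theorem 5.4]{Totaro})}
Let $k$ be any field of characteristic $p$. Each invariant of
$(\Z/p)^r\times(\mu_p)^s$ in $H^{n+1,n}$ is
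$$u(a,b)=\sum_{I\subset\{1,\ldots,s\}}
\Big(c_I+\sum_{j=1}^r[a_j]e_{j,I}\Big)\{b_I\}$$
for unique $c_I\in H^{n-|I|+1,n-|I|}(k)$ and
$e_{j,I}\in H^{n-|I|,n-|I|}(k)$. Each invariant in $H^{n,n}$ is
$\sum_I e_I\{b_I\}$ for unique $e_I\in H^{n-|I|,n-|I|}(k)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{mup} once for each factor $\mu_p$. Then apply
Theorem \ref{finite} or Lemma \ref{smooth} to $(\Z/p)^r$.
\end{proof}

No term in this formula involves two of the $a_j$. We record
the consequence that we will use.

\begin{corollary}
\label{additive}
Let $u$ be an invariant of $(\Z/p)^r\times(\mu_p)^s$ in $H^{n+1,n}$
such that $u(0,b)$ is always zero. Then
$$u(a,b)=\sum_{j=1}^r u\big((0,\ldots,0,a_j,0,\ldots,0),b\big).$$
\end{corollary}

\section{Operations}
\label{opsect}

An {\it operation }over $k$ is an invariant of one of the functors
$H^{m,m}$ or $H^{m+1,m}$, viewed as a functor to sets. To list them,
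we need the divided powers of Kahn and Rost \cite[section 2]{Vial}.
If $m\geq 2$ and $pm$ is even, there are operations
$\gamma_j\colon H^{m,m}\to H^{jm,jm}$ such that, for symbols
$s_1,\ldots,s_N$,
$$\gamma_j(s_1+\cdots+s_N)=\sum_{|J|=j}s_J.$$
Here $J$ runs over subsets of $\{1,\ldots,N\}$, and $s_J$ is the ordered
product of the corresponding symbols.

\begin{theorem}
\label{operations}
{\rm (Vial \cite{Vial}, Totaro \cite[Theorems 8.1--8.4]{Totaro})}
\begin{enumerate}
\item Operations $H^{m+1,m}\to H^{n,n}$ are constant.
\item Each operation $H^{m+1,m}\to H^{n+1,n}$ is $x\mapsto c+ex$
for unique $c\in H^{n+1,n}(k)$ and $e\in H^{n-m,n-m}(k)$.
\item Let $i=n$ or $n+1$. Operations $H^{0,0}\to H^{i,n}$ are arbitrary
functions $\F_p\to H^{i,n}(k)$. For $m\geq 1$, each operation
$H^{m,m}\to H^{i,n}$ is
$$x\mapsto\begin{cases}c_0+c_1x&\text{if $m=1$ or $pm$ is odd,}\\
\sum_{j\geq 0}c_j\gamma_j(x)&\text{otherwise,}\end{cases}$$
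for unique $c_j\in H^{i-jm,n-jm}(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every class in $H^{m+1,m}(F)$ vanishes over a finite Galois extension,
so (1) follows as in Lemma \ref{smooth}.

For (2), subtract a constant so that $u(0)=0$. The invariant
$u([a]\{b_1,\ldots,b_m\})$ of $\Z/p\times(\mu_p)^m$ vanishes if $a=0$
or if any $b_j=1$. By Theorem \ref{abelian}, it equals
$e[a]\{b_1,\ldots,b_m\}$ for a unique $e$. Corollary \ref{additive}
extends the formula $u(x)=ex$ to sums of such classes, hence to all $x$.

In (3), the case $m=0$ holds because $H^{0,0}(F)=\F_p$, and the case $m=1$
is Proposition \ref{mup}. For $m\geq 2$, expand $u(s_1+\cdots+s_N)$
by Theorem \ref{abelian} as an invariant of the $mN$ entries
of the symbols. Setting one entry of $s_j$ equal to 1 removes
all dependence on its other entries. So each term involves all
or none of the entries of $s_j$, and
$$u(s_1+\cdots+s_N)=\sum_J c_Js_J.$$
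Setting $s_j=0$ for $j\notin J$ identifies $c_J$ with the top coefficient
for a sum of $|J|$ symbols. Thus $c_J=c_{|J|}$ depends only on $|J|$.
If $pm$ is odd, exchanging $s_1$ and $s_2$ gives $c_j=-c_j$,
and hence $c_j=0$, for $j\geq 2$. This proves the formulas,
and uniqueness follows from Theorem \ref{abelian}.
\end{proof}

\section{Invariants of $O(n)$ and $SO(2n+1)$ in characteristic 2}
\label{osect}

From now on $p=2$. Quadratic forms are assumed to be {\it nonsingular}:
the polar form $B(v,w)=q(v+w)-q(v)-q(w)$ has radical of dimension
at most 1, and $q$ has no nontrivial zero on that radical.
We recall some standard facts
\cite[sections 7, 13 and 14]{EKM}, \cite[Chapter IV]{Knus},
\cite[section 29.E]{KMRT}.

Let $\pf{a}$ be the form $x^2+xy+ay^2$, and let $\Hyp$ be the hyperbolic
plane. The isomorphism class of $b\pf{a}$ depends only on $[a]$ and $\{b\}$.
A form of dimension $2n$ can be written as $q=\sum_{j=1}^n b_j\pf{a_j}$.
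Its Arf and Clifford invariants are
$$\disc(q)=\sum_j[a_j]\in H^{1,0},\qquad
\clif(q)=\sum_j[a_j]\{b_j\}\in H^{2,1}.$$
A form of dimension $2n+1$ can be written as $q=b(\langle 1\rangle+r)$
with $r$ of dimension $2n$. It has invariants
$\disc(q)=\{b\}\in H^{1,1}$ and $\clif(q)=\clif(r)$, the latter being
the class of its even Clifford algebra. We also have
\begin{equation}
\label{relations}
b\pf{0}\cong\Hyp,\qquad
\pf{a}+\pf{a'}\cong\pf{a+a'}+\Hyp,\qquad
\langle 1\rangle+\pf{a}\cong\langle 1\rangle+\Hyp.
\end{equation}
The second isomorphism is \cite[Example 7.23]{EKM}, and the third is
the identity $z^2+x^2+xy+ay^2=(z+x)^2+y(x+ay)$.

For a form $q_0$ over $k$, the $O(q_0)$-torsors are classified by forms
of the same dimension as $q_0$. The $SO(q_0)$-torsors are classified
by forms of the same dimension and discriminant. (In even dimension,
$SO(q_0)$ means the identity component of $O(q_0)$.) Apart from $O(q_0)$
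in odd dimension, these groups are smooth, and so they have only constant
invariants in $H^{m,m}$.

\begin{theorem}
\label{orthogonal}
{\rm (Totaro \cite[Theorems 9.1, 10.1, 10.3, Proposition 10.2]{Totaro})}
Let $q_0$ be a form of dimension $2n$ or $2n+1$ over $k$, with $n\geq 1$.
The invariants in $H^{m+1,m}$ are as follows, with unique coefficients
$c\in H^{m+1,m}(k)$, $f\in H^{m-1,m-1}(k)$, and $e,g$ as indicated.
\begin{enumerate}
\item For $O(q_0)$ in dimension $2n$, they are
$c+\disc(q)e+\clif(q)f$, with $e\in H^{m,m}(k)$.
\item For $SO(q_0)$ in dimension $2n+1$, they are $c+\clif(q)f$.
\item For $O(q_0)$ in dimension $2n+1$, they are
$$c+\disc(q)e+\clif(q)f+\clif(q)\disc(q)g,$$
with $e\in H^{m,m-1}(k)$ and $g\in H^{m-2,m-2}(k)$.
\end{enumerate}
In case (3), the invariants in $H^{m,m}$ are $c'+\disc(q)e'$, with unique
$c'\in H^{m,m}(k)$ and $e'\in H^{m-1,m-1}(k)$.
\end{theorem}

\begin{proof}
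(1) Subtract a constant so that $u(n\Hyp)=0$. The invariant
$u(b\pf{a}+(n-1)\Hyp)$ of $\Z/2\times\mu_2$ vanishes at $a=0$.
So it equals $[a]e+[a]\{b\}f$ for unique $e$ and $f$, by Theorem
\ref{abelian}. Corollary \ref{additive} gives
$$u\Big(\sum_j b_j\pf{a_j}\Big)=\sum_j\big([a_j]e+[a_j]\{b_j\}f\big),$$
as required.

(2) Scaling all forms by an element of $k^*$, we may assume that
$\disc(q_0)=0$. The forms in question are then those of the shape
$\langle 1\rangle+r$. By (1),
$u(\langle 1\rangle+r)=c+\disc(r)e+\clif(r)f$ with unique coefficients.
Taking $r=\pf{a}+(n-1)\Hyp$, the last relation in \eqref{relations}
shows that $[a]e$ is the zero invariant of $\Z/2$. So $e=0$.

(3) The map $(q,\{b\})\mapsto bq$ identifies the functor of forms
of dimension $2n+1$ with the product of the functor of such forms of trivial
discriminant and $H^1(-,\mu_2)$. Apply Proposition \ref{mup},
together with (2) or Lemma \ref{smooth}.
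\end{proof}

\section{Invariants of $SO(2n)$ in characteristic 2}
\label{sosect}

Let $q_0$ have dimension $2n$ and discriminant $[\delta]$, where
$\delta\in k$. In dimension 4 there are extra invariants, which Totaro
constructs by checking the moves in Revoy's chain lemma. We define them
by multiplying the Clifford invariant by a value of the form,
in the spirit of Serre's invariants in characteristic not 2
\cite[Part 1, section 20]{GMS}.

\begin{lemma}
\label{four}
Let $\lambda\in H^{m-2,m-2}(k)$ satisfy $[\delta]\lambda=0$. For
a 4-dimensional form $q$ of discriminant $[\delta]$ over a field $F/k$,
the class
$$b_\lambda(q)=\clif(q)\{q(v)\}\lambda\in H^{m+1,m}(F)$$
is the same for all vectors $v$ with $q(v)\neq 0$. Thus $b_\lambda$ is
an invariant, and
$$b_\lambda\big(x\pf{a}+y\pf{a+\delta}\big)=[a]\{x,y\}\lambda.$$
\end{lemma}

\begin{proof}
For $q=x\pf{a}+y\pf{a+\delta}$, the assumption on $\lambda$ gives
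\begin{equation}
\label{cliflambda}
\clif(q)\lambda=[a]\{xy\}\lambda.
\end{equation}
Taking $q(v)=y$ yields the last formula of the lemma.

It remains to compare two vectors $v,w$ with $q(v)q(w)\neq 0$.
By Lemma \ref{constant} we may replace $F$ by $F(t)$, and so assume
that $F$ is infinite. Then there is a vector $z$ with
$q(z)B(v,z)B(w,z)\neq 0$. Comparing each of $v$ and $w$ with $z$,
we reduce to the case $B(v,w)\neq 0$.

Put $a=q(v)q(w)/B(v,w)^2$. In the basis $v$, $q(v)B(v,w)^{-1}w$,
the restriction of $q$ to the span of $v$ and $w$ is $q(v)\pf{a}$.
By symmetry it is also isomorphic to $q(w)\pf{a}$. Comparing Clifford
invariants gives $[a]\{q(v)\}=[a]\{q(w)\}$. The orthogonal complement
of this plane has discriminant $[a+\delta]$, so \eqref{cliflambda} shows
that $\clif(q)\lambda$ is a multiple of $[a]$. Hence
$\clif(q)\{q(v)\}\lambda=\clif(q)\{q(w)\}\lambda$.
\end{proof}

\begin{theorem}
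\label{special}
{\rm (Totaro \cite[Theorem 11.1]{Totaro})}
The group $\Inv^{m+1,m}_k(SO(q_0))$ is the direct sum of the constants
$H^{m+1,m}(k)$ and
$$\begin{cases}
[\delta]H^{m-1,m-1}(k)&\text{if }n=1,\\
H^{m-1,m-1}(k)\oplus\{\lambda\in H^{m-2,m-2}(k):[\delta]\lambda=0\}
&\text{if }n=2,\\
H^{m-1,m-1}(k)&\text{if }n\geq 3.
\end{cases}$$
An element $f\in H^{m-1,m-1}(k)$ (or $[\delta]f$, when $n=1$) corresponds
to $\clif(q)f$, and $\lambda$ corresponds to $b_\lambda(q)$.
\end{theorem}

\begin{proof}
Let $u$ be an invariant. Suppose first that $n=1$. By Proposition \ref{mup},
$u(b\pf{\delta})=c+g\{b\}$ for unique $c$ and $g$, with
$g\in H^{m,m-1}(k)$. We must show that $g$ is a multiple of $[\delta]$.
Over the splitting field $E$ of $X^2+X+\delta$, all our forms are
hyperbolic, and so $g_E=0$ by uniqueness. If $E=k$ we are done. Otherwise,
let $\sigma$ generate the Galois group. By \eqref{descent}, $g$ is given
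by a cocycle, whose value $f\in H^{m-1,m-1}(E)$ at $\sigma$ satisfies
$f+\sigma f=0$. As $p=2$, this says that $f\in H^{m-1,m-1}(k)$.
Hence $g=[\delta]f$.

Now let $n\geq 2$, and consider the invariant
$$U(a,x,y)=u\big(x\pf{a}+y\pf{a+\delta}+(n-2)\Hyp\big)$$
of $\Z/2\times(\mu_2)^2$. It is independent of $x$ when $a=0$. So Theorem
\ref{abelian} gives a unique expression
$$U=c+g\{y\}+[a]\big(e+f\{x\}+h\{y\}+\lambda\{x,y\}\big).$$
Subtracting $c+\clif(q)f$ from $u$, we may assume that $c=f=0$.
When $x=y$, the form is independent of $a$ by \eqref{relations},
and so $e=h=0$. When $a=\delta$, the form is independent of $y$,
and so $g=0$ and $[\delta]\lambda=0$. We are left with
$U=[a]\{x,y\}\lambda$. If $n=2$, this says that $u=b_\lambda$.

If $n\geq 3$, write a general form of discriminant $[\delta]$ as
$$q=\sum_{j<n}b_j\pf{a_j}+b_n\pf{\delta+a_1+\cdots+a_{n-1}}.$$
By Corollary \ref{additive}, $u(q)=\sum_{j<n}[a_j]\{b_j,b_n\}\lambda$.
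Take $a_2=a_1+\delta$, $b_2=1$, and $a_j=0$ for $j>2$. Then the last
summand of $q$ is hyperbolic, so $[a_1]\{b_1,b_n\}\lambda$ is independent
of $b_n$. Therefore $\lambda=0$ and $u=0$.

Finally, the sums in the theorem are direct for $n\geq 2$, because $c$,
$f$ and $\lambda$ are recovered as the coefficients of $1$, $[a]\{x\}$
and $[a]\{x,y\}$ in $U$.
\end{proof}

\end{document}
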